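# A short proof of the Hörmander multiplier theorem on Besov and Triebel–Lizorkin spaces associated with an operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui and Duong proved a spectral multiplier theorem, with smoothness $s>n\big(\frac1{\min(1,p,q)}-\frac12\big)$, on the Besov and Triebel–Lizorkin spaces of a self-adjoint operator with Gaussian heat kernel bounds. We give a direct proof that uses no atoms, square functions, Calderón–Zygmund decomposition or interpolation. A power of each dyadic piece of the multiplier is dominated pointwise by a positive operator that satisfies Schur's test. A telescoping argument then handles all scales at once.

## 1. Introduction

### Setting and statement

Let $(X,d,\mu)$ be a space of homogeneous type with $\mu(X)=\infty$. The quasi-distance satisfies $d(x,y)\le\kappa(d(x,z)+d(z,y))$. Write $dx$ for $d\mu(x)$ and $V(x,t)=\mu(B(x,t))$. Fix $n>0$ such that
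$$V(x,\lambda t)\le C\lambda^nV(x,t)\qquad(\lambda\ge1).\tag{D}$$
Let $L\ge0$ be self-adjoint on $L^2(X)$, with a heat kernel satisfying
$$|p_t(x,y)|\le \frac{C}{V(x,\sqrt t)}\,e^{-d(x,y)^2/(ct)}.\tag{GE}$$
Fix $\tilde q\in[2,\infty]$ such that, for all $R>0$ and all bounded Borel $m$ supported in $[0,R]$,
$$\int|K_{m(\sqrt L)}(x,y)|^2\,dx\le \frac{C}{V(y,1/R)}\,\|m(R\,\cdot)\|_{\tilde q}^2.\tag{Pl}$$
For $\tilde q=\infty$ the norm is the supremum norm, and (Pl) is automatic: apply the bounded operator $m(\sqrt L)e^{L/R^2}$ to $p_{R^{-2}}(\cdot,y)$.

Fix $\psi\in C_c^\infty$, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\psi(2^{-j}\lambda)=1$ for $\lambda>0$. Put $\Psi_j=\psi(2^{-j}\sqrt L)$. The spaces $\dot F^{\alpha,L}_{p,q}$ and $\dot B^{\alpha,L}_{p,q}$ consist of the distributions $f$ (see §7) for which, respectively,
$$\|f\|_{\dot F^{\alpha,L}_{p,q}}=\|(2^{j\alpha}\Psi_jf)_j\|_{L^p(\ell^q)},\qquad \|f\|_{\dot B^{\alpha,L}_{p,q}}=\|(2^{j\alpha}\Psi_jf)_j\|_{\ell^q(L^p)}$$
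is finite. Fix a nonzero $\eta\in C_c^\infty(0,\infty)$ and set
$$\|F\|_*=\sup_{t>0}\|\eta\,F(t\,\cdot)\|_{W^{\tilde q}_s},\qquad \|m\|_{W_s^{\tilde q}}=\|(1-\partial^2)^{s/2}m\|_{L^{\tilde q}(\mathbb R)}.$$
As usual, elements of $W^\infty_s$ are taken to be continuous.

**Theorem.** *Let $\alpha\in\mathbb R$, $0<p<\infty$ and $0<q\le\infty$. Let $F$ be a bounded Borel function with $\|F\|_*<\infty$.*

*(a) If $s>n\big(\frac1{\min(1,p,q)}-\frac12\big)$, then $F(\sqrt L)$ is bounded on $\dot F^{\alpha,L}_{p,q}$.*

*(b) If $s>n\big(\frac1{\min(1,p)}-\frac12\big)$, then $F(\sqrt L)$ is bounded on $\dot B^{\alpha,L}_{p,q}$.*

*In both cases the operator norm is at most $C\|F\|_*$.*

This contains Theorems 1.1 and 1.2 of Bui and Duong [BD]. Their statement has $q<\infty$ in (a), has $\min(1,p,q)$ in (b), and also assumes $s>1/\tilde q$. These small extensions are by-products. The purpose of this paper is the proof.

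### Previous proofs

For the Laplacian on $\mathbb R^n$, the theorem with $q<\infty$ is due to Triebel [T1], [T2, §2.4.9], who reached the exponent by complex interpolation. Park [P1] strengthened it and included $q=\infty$. His proof uses atoms, the sharp maximal function, duality and interpolation in different ranges of $(p,q)$.

For general $L$, the $L^p$ theorem is due to Duong, Ouhabaz and Sikora [DOS]. Georgiadis, Kerkyacharian, Kyriazis and Petrushev [GKKP] treated Triebel–Lizorkin spaces for smoothness greater than $n/\min(1,p,q)+n/2$, under further assumptions on $L$.

The only proof I know of the theorem in the present generality is that of [BD]. It uses two atomic decompositions, square function characterizations, the duality of the spaces, and their real and complex interpolation. It reaches the exponent through an infinite sequence of interpolations.

### What is new

We replace that machinery by two statements.

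1. If $0<r\le1$ and $s>n(1/r-1/2)$, then
$$|\Psi_jF(\sqrt L)f|^r\le C\,A_j\big(|\Psi_jf|^r\big),$$
where $A_j$ is an explicit positive operator built from a kernel that satisfies Schur's test with a little decay (Proposition 4).
2. Every such family $(A_j)$ is bounded on $L^P(\ell^Q)$ for $1<P<\infty$ and $1\le Q\le\infty$ (Lemma 1).

Part (a) follows by taking $P=p/r$ and $Q=q/r$. Part (b) needs only the first statement.

Several ingredients have classical sources.

- Lemma 1 is a non-convolution relative of the logarithmic bounds for shifted maximal functions [St, Ch. II, §5.10], [Mu], [P2]. Those are proved by Calderón–Zygmund or sharp maximal function methods. We instead telescope the increments of a maximal function, a device reminiscent of Davis's martingale decomposition [Da]. The passage to $\ell^Q$ is the argument of Fefferman and Stein [FS].
- Lemma 2 is known [DOS]. We prove it by the wave equation method of [CGT], obtaining finite propagation speed from the Phragmén–Lindelöf principle as in [CS].
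- Lemma 3 is a weighted form of the Nikolskii–Peetre argument [T2, Ch. 1], with the finiteness device of [ST].

### What is quoted

No result of [BD] is used. Beyond basic analysis and the definition of the spaces, we use the following three facts.

- The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^a(X)$ for $1<a\le\infty$ [CW].
- Dilations, reflection and multiplication by $C_c^\infty$ functions are bounded on $W^{\tilde q}_s(\mathbb R)$. Every $\varphi\in C_c^\infty(0,\infty)$ is a finite sum $\sum_i\chi_i\,\eta(t_i\,\cdot)$ with $\chi_i\in C_c^\infty$, so $\sup_t\|\varphi F(t\,\cdot)\|_{W_s^{\tilde q}}\le C_\varphi\|F\|_*$.
- Jackson's inequality, which expresses the embedding $W^{\tilde q}_s\subset B^s_{\tilde q,\infty}$ [BL, Ch. 6]. If $\rho$ is a Schwartz function with $\hat\rho=1$ near $0$, and $\rho_R=R\rho(R\,\cdot)$, then
$$\|m-m*\rho_R\|_{\tilde q}\le CR^{-s}\|m\|_{W^{\tilde q}_s}\qquad(R\ge1).\tag{J}$$

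## 2. Notation

For $j\in\mathbb Z$ put
$$w_j(x,y)=1+2^jd(x,y),\qquad V_j(x)=V(x,2^{-j}).$$
The quasi-triangle inequality and (D) give
$$w_j(x,y)\le\kappa\, w_j(x,z)w_j(z,y),\qquad V_j(x)\lesssim w_j(x,y)^nV_j(y),\qquad \int w_j(x,y)^{-n-1}dy\lesssim V_j(x).\tag{1}$$
Let $E_j$ be the averaging operator with the symmetric kernel
$$e_j(x,y)=\frac{w_j(x,y)^{-n-1}}{V_j(x)+V_j(y)}.$$
Summing over dyadic annuli, and using (1), we get
$$E_jg\lesssim \mathcal Mg\quad(g\ge0),\qquad e_j(x,z)\lesssim w_j(x,y)^{2n+1}e_j(y,z).\tag{2}$$

The hypotheses are invariant, with the same constants, under $(d,L)\mapsto(2^jd,4^{-j}L)$. A statement about a single scale therefore need only be proved for $j=0$, and we then drop the index.

Fix $x_0\in X$ and write $\langle x\rangle=1+d(x,x_0)$. A function is *polynomially bounded* if it is $O(\langle x\rangle^M)$ for some $M$. Relations between functions or kernels are understood almost everywhere.

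## 3. A Schur test for all scales at once

**Lemma 1.** *Let $S_j$, $j\in\mathbb Z$, be integral operators with nonnegative kernels. For $k\ge1$ let $S_j^k$ be the part of the kernel where $2^{k-1}\le w_j<2^k$. Suppose that, for some $\varepsilon>0$ and uniformly in $j,k,x,y$,*
$$\int S_j^k(x,y)\,dy\lesssim 2^{-k\varepsilon},\qquad \int S_j^k(x,y)\,dx\lesssim 2^{-k\varepsilon}.\tag{3}$$
*Then the operators $A_j=E_jS_jE_j$ are uniformly bounded on $L^a$ for $1\le a\le\infty$, and*
$$\|(A_ju_j)_j\|_{L^P(\ell^Q)}\lesssim\|(u_j)_j\|_{L^P(\ell^Q)}\qquad(1<P<\infty,\ 1\le Q\le\infty).$$

*Proof.* Schur's test gives $\|S_j^k\|_{a\to a}\lesssim2^{-k\varepsilon}$ and $\|E_j\|_{a\to a}\lesssim1$. This proves the first assertion. The main step is the maximal inequality
$$\big\|\sup_jA_jg\big\|_a\lesssim\|g\|_a\qquad(g\ge0,\ 1<a\le\infty).\tag{4}$$
The case $a=\infty$ is clear. For $a<\infty$ put
$$G_j=\sup_{i\le j}E_ig,\qquad G=\sup_iE_ig\lesssim \mathcal Mg,\qquad D_j^k=G_j-G_{j-k}\ge0.$$
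By telescoping, $\sum_jD_j^k\le kG$.

If $w_j(x,y)<2^k$ and $i\le j-k$, then $w_i(x,y)\le2$, so $E_ig(y)\lesssim E_ig(x)$ by (2). Hence, wherever $S_j^k(x,y)\ne0$,
$$E_jg(y)\le G_{j-k}(y)+D_j^k(y)\le CG(x)+D_j^k(y).$$
Integrating against $S_j^k(x,y)\,dy$ and summing in $k$ gives
$$S_jE_jg\lesssim G+\sum_{k\ge1}S_j^kD_j^k.$$
For each $k$,
$$\big\|\sup_jS_j^kD_j^k\big\|_a\le\Big(\sum_j\|S_j^kD_j^k\|_a^a\Big)^{1/a}\lesssim2^{-k\varepsilon}\Big(\int\sum_j(D_j^k)^a\Big)^{1/a}\le k2^{-k\varepsilon}\|G\|_a.$$
These bounds are summable in $k$. Since $\sup_jA_jg\lesssim \mathcal M(\sup_jS_jE_jg)$, we obtain (4). Condition (3) is symmetric, so (4) also holds for the transposes $A_j^t=E_jS_j^tE_j$.

Now let $u_j\ge0$ and $1\le Q\le P<\infty$. Since $A_j1\lesssim1$, Hölder's inequality gives $(A_ju_j)^Q\lesssim A_j(u_j^Q)$. For $g\ge0$ of norm one in $L^{(P/Q)'}$, (4) then yields
$$\int\sum_j(A_ju_j)^Q\,g\lesssim\int\Big(\sum_ju_j^Q\Big)\sup_jA_j^tg\lesssim\|(u_j)\|_{L^P(\ell^Q)}^Q.$$
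This settles the case $Q\le P$. If $1<P<Q\le\infty$, apply that case to $(A_j^t)$ on $L^{P'}(\ell^{Q'})$ and transpose. ∎

## 4. The standard kernel bounds

**Lemma 2.** *Let $s>0$, and let $m$ be a bounded Borel function supported in $[1/8,8]$ with $\|m\|_{W_s^{\tilde q}}\le1$. The kernel $K$ of $m(2^{-j}\sqrt L)$ satisfies*
$$\int_{w_j(x,y)\ge R}|K(x,y)|^2dx\lesssim \frac{R^{-2s}}{V_j(y)}\qquad(R>0),\tag{5}$$
$$|K(x,y)|\lesssim \frac{w_j(x,y)^{-s}}{\sqrt{V_j(x)V_j(y)}}.\tag{6}$$

Replacing $m$ by $\bar m$ shows that (5) also holds with $K(y,x)$ in place of $K(x,y)$.

*Proof.* Take $j=0$.

*Step 1: finite propagation speed.* Let $f,g\in L^2$ vanish outside two balls at distance at least $D>0$. We claim that $v(\tau)=\langle\cos(\tau\sqrt L)f,g\rangle$ vanishes for $|\tau|\le b:=D/\sqrt c$.

By the spectral theorem, (GE) and (D), as $z\to+\infty$,
$$\int_0^\infty e^{-z\tau^2}v(\tau)\,d\tau=\tfrac12\sqrt{\pi/z}\,\langle e^{-L/(4z)}f,g\rangle=O\big(z^{n/2}e^{-4zb^2}\big).$$
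Since $v$ is bounded, the integral over $[b,\infty)$ is $O(e^{-zb^2})$. Hence
$$Z(z)=\int_0^be^{z(b^2-\tau^2)}v(\tau)\,d\tau$$
is bounded on $[0,\infty)$. It is also entire of exponential type, and bounded for $\operatorname{Re}z\le0$. The Phragmén–Lindelöf principle in the two remaining quadrants shows that $Z$ is bounded, hence constant. Letting $z\to-\infty$ gives $Z=0$. Differentiating at $0$ shows that $v$ is orthogonal on $[0,b]$ to all polynomials in $\tau^2$. Since $v$ is even and continuous, the claim follows.

*Step 2: proof of (5).* For $R\le2$, (5) follows from (Pl). Let $R>2$. Extend $m$ evenly. Fix an even Schwartz function $\rho$ with $\hat\rho=1$ near $0$ and $\hat\rho(\tau)=0$ for $|\tau|\ge1/(4\kappa^2\sqrt c)$. Then
$$(m*\rho_R)(\sqrt L)=\frac1{2\pi}\int\hat m(\tau)\hat\rho(\tau/R)\cos(\tau\sqrt L)\,d\tau.$$
The set $\{w\ge R\}$ lies in $\{d\ge R/2\}$, so it is covered by countably many products of two small balls at distance at least $R/(4\kappa^2)$. By Step 1, on this set $K$ agrees with the kernel of $\gamma(\sqrt L)$, where $\gamma=m-m*\rho_R$.

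By (J), $\|\gamma\|_{\tilde q}\lesssim R^{-s}$. For $\lambda\ge16$, the rapid decay of $\rho$ gives
$$|\gamma(\lambda)|\le\|m\|_1\sup_{|\xi|\ge\lambda/2}|\rho_R(\xi)|\lesssim R^{-s}\lambda^{-n}.$$
Split $\gamma$ into its restrictions to $[0,16]$ and to $(2^{l-1},2^l]$, $l\ge5$. Applying (Pl) to each piece and then (D), we get
$$\|K_{\gamma(\sqrt L)}(\cdot,y)\|_2\lesssim\sum_{l\ge4}R^{-s}2^{-ln}\,V(y,2^{-l})^{-1/2}\lesssim R^{-s}V(y)^{-1/2}.$$

*Step 3: proof of (6).* Write $K(x,y)=\int p_1(x,z)K_1(z,y)\,dz$, where $K_1$ is the kernel for the multiplier $e^{\lambda^2}m(\lambda)$. The kernel $K_1$ satisfies (5), and (GE) gives
$$\int_{w(x,z)\ge R}|p_1(x,z)|^2dz\lesssim R^{-2s}/V(x)\qquad(R>0).$$
For every $z$, one of $w(x,z)$ and $w(z,y)$ is at least $w(x,y)/(2\kappa)$. The Cauchy–Schwarz inequality on these two regions gives (6). ∎

In particular, for smooth $\chi$ supported in $[1/8,8]$ and every $N$, (6) and (1) give
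$$|K_{\chi(2^{-j}\sqrt L)}(x,y)|\le C_{\chi,N}\,\frac{w_j(x,y)^{-N}}{V_j(y)}.\tag{7}$$
We choose versions of these kernels for which (7) holds everywhere. Through their kernels, these operators act on all polynomially bounded functions.

## 5. Pointwise domination

Fix a real smooth $\theta$, supported in $[1/8,8]$ and equal to $1$ on $[1/4,4]$. Put $\Theta_j=\theta(2^{-j}\sqrt L)$.

Call $h$ *band-limited at scale $j$* if it is polynomially bounded and $\Theta_jh=h$. After changing $h$ on a null set, this identity holds everywhere.

Call $u:X\to[0,\infty)$ *moderate at scale $j$* if $u(x)\le Cw_j(x,y)^Nu(y)$ for some $C,N$ and all $x,y$. Products and positive powers of moderate functions are moderate. By (1) and (2), the functions $V_j$, $e_j(x,\cdot)$ and $E_jg$ (for $g\ge0$, when finite) are moderate with uniform constants.

**Lemma 3.** *Let $0<r\le1$. If $h$ is band-limited and $u$ is moderate at scale $j$, then*
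$$\sup|h|u\lesssim\int|h|u\,\frac{d\mu}{V_j}\lesssim\Big(\int(|h|u)^r\frac{d\mu}{V_j}\Big)^{1/r}.$$
*The constants depend on $u$ only through $C$ and $N$. In particular,*
$$|h|^r\lesssim E_j(|h|^r).\tag{8}$$

*Proof.* Take $j=0$. Put $\Lambda=\sup|h|u$ and $I=\int(|h|u)^r\,d\mu/V$. We may assume $I<\infty$. From $h=\Theta h$, (7) and moderateness,
$$\Lambda\lesssim\int|h|u\,\frac{d\mu}{V}\le\Lambda^{1-r}I.$$
This proves the inequalities provided $\Lambda<\infty$.

To see that $\Lambda<\infty$, put $u_\delta=u\,(1+\delta d(\cdot,x_0))^{-M}$ for $0<\delta<1$, with $M$ so large that every $|h|u_\delta$ is bounded. These weights are moderate uniformly in $\delta$. The case just proved gives $\sup|h|u_\delta\le C_MI^{1/r}$. Now let $\delta\to0$.

For (8) at a point $x$, take $u(y)=(e(x,y)V(y))^{1/r}$, for which $u(x)=2^{-1/r}$. ∎

**Proposition 4.** *Let $0<r\le1$ and $s>n(\frac1r-\frac12)$. Let $m$ be a bounded Borel function supported in $[1/4,4]$ with $\|m\|_{W_s^{\tilde q}}\le1$. Let $K$ be the kernel of $m(2^{-j}\sqrt L)$. Then*
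$$S_j(x,y)=|K(x,y)|^r\,V_j(y)^{r-1}$$
*satisfies (3) with $\varepsilon=rs-n(1-\frac r2)>0$.*

*Moreover, let $h\in L^p$, $p\ge r$, be band-limited at scale $j$, and put $h^*=(E_j|h|^r)^{1/r}$. Then $|h|\lesssim h^*$, and*
$$\Big(\int|K(x,y)|\,h^*(y)\,dy\Big)^r\lesssim E_jS_jE_j(|h|^r)(x).\tag{9}$$

*Proof.* Take $j=0$. To prove (3), fix one of the two variables, and let $B$ be the ball of radius $2^k$ centred there. For $z\in B$ we have $B\subset B(z,2^{k+1}\kappa)$, so (D) gives
$$V(z)\gtrsim \nu:=2^{-kn}\mu(B).$$
Where $S^k(x,y)\ne0$, both $x$ and $y$ lie in $B$. By Hölder's inequality and (5), the integral of $S^k$ in the other variable is therefore at most a constant times
$$\nu^{r-1}\Big(\frac{2^{-2ks}}{\nu}\Big)^{r/2}\mu(B)^{1-r/2}=2^{-krs}\Big(\frac{\mu(B)}\nu\Big)^{1-r/2}=2^{-k\varepsilon}.$$

Since $|h|^r\in L^{p/r}$, the function $h^*$ is finite and moderate. By (8), $|h|\lesssim h^*$. Since $\theta m=m$, and by (6), the functions $K(\cdot,y)$ and $\overline{K(x,\cdot)}$ are band-limited.

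Apply Lemma 3 to $\overline{K(x,\cdot)}$ with the weight $u=Vh^*$. This gives
$$\Big(\int|K(x,y)|h^*(y)\,dy\Big)^r\lesssim\int|K(x,y)|^rV(y)^{r-1}h^*(y)^r\,dy=SE(|h|^r)(x).$$
Finally, (8) applied to $K(\cdot,y)$ gives $S(x,y)\lesssim\int e(x,z)S(z,y)\,dz$. Hence $SE(|h|^r)\lesssim ESE(|h|^r)$. ∎

## 6. Proof of the theorem

We may assume $\|F\|_*\le1$. Fix a smooth $\varphi$, supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. Put
$$m_j=\varphi\,F(2^j\,\cdot),\qquad T_j=m_j(2^{-j}\sqrt L).$$
Then $\|m_j\|_{W_s^{\tilde q}}\lesssim1$ uniformly in $j$.

Let $f$ belong to the space in question. The function $f_j=\Psi_jf$ lies in $L^p$ and is band-limited at scale $j$, and
$$\Psi_jF(\sqrt L)f=T_jf_j.\tag{10}$$
For $f\in L^2$ these facts follow from the spectral theorem and (7). For general distributions they are checked in §7.

In case (a), choose $0<r<\min(1,p,q)$ with $s>n(\frac1r-\frac12)$. In case (b), take $r=\min(1,p)$. Proposition 4 gives
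$$|T_jf_j|^r\lesssim A_j(|f_j|^r),\tag{11}$$
where the operators $A_j=E_jS_jE_j$ are as in Lemma 1.

**(a)** By (10), (11) and Lemma 1 with $P=p/r$ and $Q=q/r$,
$$\|F(\sqrt L)f\|_{\dot F^{\alpha,L}_{p,q}}^r\lesssim\big\|\big(A_j|2^{j\alpha}f_j|^r\big)_j\big\|_{L^{P}(\ell^{Q})}\lesssim\big\|\big(|2^{j\alpha}f_j|^r\big)_j\big\|_{L^{P}(\ell^{Q})}=\|f\|^r_{\dot F^{\alpha,L}_{p,q}}.$$

**(b)** The $A_j$ are uniformly bounded on $L^{p/r}$, so (11) gives $\|T_jf_j\|_p\lesssim\|f_j\|_p$. Multiply by $2^{j\alpha}$ and take the $\ell^q$ norm. ∎

## 7. The meaning of $F(\sqrt L)f$ for distributions

It remains to define $F(\sqrt L)f$ when $f\notin L^2$ and to verify (10). We do this without a density argument, so that $q=\infty$ is covered.

We first recall the framework in which the spaces are defined [BBD, §2.3]. The test space $\mathcal S_\infty$ consists of the functions $\phi$ for which all the seminorms
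$$\|\langle\cdot\rangle^NL^l\phi\|_\infty\qquad(N>0,\ l\in\mathbb Z)$$
are defined and finite. Distributions are the elements of its dual $\mathcal S_\infty'$. For $\chi\in C_c^\infty(0,\infty)$, one defines $\chi(\sqrt L)f(x)$ by testing $f$ against the corresponding row of the kernel. The result is polynomially bounded, and $\chi_1(\sqrt L)\chi_2(\sqrt L)f=(\chi_1\chi_2)(\sqrt L)f$. In particular $f_j$ is band-limited, so (11) applies.

Let $\|f\|$ be the norm of $f$ in either space. Put $g_j=T_jf_j$, and define
$$F(\sqrt L)f=\sum_jg_j.$$
This formula does not depend on $\alpha,p,q$. For $f\in L^2$ it agrees with the spectral definition, because elements of $\ker L$ annihilate $\mathcal S_\infty$.

*Fubini's theorem applies.* The functions $f_j^*$ and $H_j=(A_j|f_j|^r)^{1/r}$ are moderate. The absolute value of a kernel satisfying (7) maps a moderate function to one bounded by a multiple of it. By (9), the absolute value of the kernel of $T_j$ maps $f_j^*$ to a function bounded by $CH_j$. So any product of $T_j$ with operators as in (7), applied to $f_j$, is an absolutely convergent integral. We may therefore regroup such products by the functional calculus. In particular $g_j=\Theta_jg_j$.

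*The series converges in $\mathcal S'_\infty$.* Since $H_j$ is moderate and $V_j(x)^{-1}\lesssim(2^{|j|}\langle x\rangle)^n$,
$$|g_j(x)|\lesssim H_j(x)\lesssim V_j(x)^{-1/p}\|H_j\|_p\lesssim\big(2^{|j|}\langle x\rangle\big)^M\|f\|,\qquad M=|\alpha|+\frac np.$$
For $\phi\in\mathcal S_\infty$ and $l\in\mathbb Z$, apply (7) to $\lambda^{-2l}\theta(\lambda)$ and use $\langle x\rangle\lesssim2^{|j|}w_j(x,y)\langle y\rangle$. This gives
$$\langle x\rangle^N|\Theta_j\phi(x)|\lesssim 2^{-2jl+|j|N}\,\|\langle\cdot\rangle^NL^l\phi\|_\infty.$$
Take $N=M+n+1$. Take $l=\pm l_0$ with the sign of $j$, where $2l_0\ge M+N+1$. Then
$$|\langle g_j,\phi\rangle|=|\langle g_j,\Theta_j\phi\rangle|\lesssim2^{-|j|}\|f\|\sum_\pm\|\langle\cdot\rangle^NL^{\pm l_0}\phi\|_\infty,$$
which is summable in $j$.

*Identity (10) holds.* Put $\Phi_j=\varphi(2^{-j}\sqrt L)$. Since $\Phi_iT_j=\Phi_jT_i$ and $\Psi_if_j=\Psi_jf_i$,
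$$\Psi_ig_j=\Phi_iT_j\Psi_if_j=\Phi_jT_i\Psi_jf_i=\Psi_jT_if_i.$$
Only finitely many $j$ contribute, and $\sum_j\Psi_jT_i=T_i$. Summing over $j$ gives $\Psi_iF(\sqrt L)f=T_if_i$. This completes the proof. ∎
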